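# The Page curve of pure Gaussian states with fixed marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ensemble of pure bosonic Gaussian states with prescribed thermal marginals, optionally without correlations inside given time windows. We show that at every system size its entanglement spectrum is distributed exactly like the squared singular values of a block of a constrained complex symmetric matrix. From this we obtain the full Page curve, as an explicit integral with proven error bounds. For small subsystems we prove a finite-size bound on the distance from the thermal entropy. We also show that the thermal value previously found by a saddle point argument can fail, already for two modes. Finally, we apply the results to Hawking radiation.

## 1. Introduction

A pure state can look thermal to every local probe. This happens when an isolated system thermalizes, and it has to happen in Hawking radiation [1] if black holes evaporate unitarily. The purity then shows only in large subsystems, and the standard diagnostic is the Page curve [2], the entanglement entropy as a function of subsystem size.

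Aurell, Hackl, Horodecki, Jonsson and Kieburg modelled this situation by random pure Gaussian states of $N$ modes with fixed one-mode marginals [3]. Aurell, Hackl and Kieburg [4] then argued, by replicas and a mean-field approximation, that $N_A\ll N$ modes have on average the entropy of the uncorrelated thermal state. This gives the slopes at the two ends of the Page curve. They left the rest of the curve open.

Other Gaussian ensembles are better understood. Passive linear optics is treated in [5]. Lupo et al. [6] computed the invariant measure in terms of the entanglement spectrum. Closest to our work is that of Mancini [7], who considers two equal halves with only their total energies fixed. He obtains the exact joint density of the spectrum, and a Marchenko–Pastur law on the signal–idler submanifold. These ensembles do not fix the individual marginals.

Here we solve the ensemble of [3, 4] without a saddle point approximation.

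- Theorem 1 maps it exactly to a simple matrix model.
- Theorem 2 gives a rigorous version of the result of [4] at finite $N$, with an explicit error.
- Theorem 3 shows that this result is false without a hypothesis on the marginals.
- Theorem 4 gives the whole Page curve.

Several tools are borrowed. Orbits of the symplectic group are known to linearize over the unitary subgroup [8, 9], which Paradan used for the Horn problem of symplectic eigenvalues [10]. Duistermaat–Heckman measures were applied to finite-dimensional marginal problems in [11]. The Gaussian matrices of Appendix B are those of Borodin and Péché [12]. Replacing fixed row sums by independent maximum-entropy entries is an idea from the theory of random tables [13].

## 2. Gaussian pure states with fixed marginals

### 2.1 The ensemble

We normalize covariance matrices so that the vacuum is $C=\mathbb 1$. If the symplectic eigenvalues of $C$ are $2x_k+1$, we call $x=(x_k)$ its *occupation spectrum*. The entropy of the state is $\sum_k s(x_k)$, where
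$$s(x)=(x+1)\log(x+1)-x\log x .$$

The modes are partitioned into windows $I_1,\dots,I_m$ of sizes $d_k\le d$, and $[\,\cdot\,]$ denotes the block-diagonal part of a matrix. Let $\mu$ be the measure on pure states $C=SS^\intercal$ induced by the Haar measure of $\mathrm{Sp}(2N,\mathbb R)$. For occupation numbers $n_i>0$, the ensemble of [4] is
$$\langle f\rangle=\frac{\int f(C)\,\delta([C]-\widehat C)\,d\mu}{\int\delta([C]-\widehat C)\,d\mu},\qquad \widehat C=\bigoplus_i(2n_i+1)\mathbb 1_2 .\tag{1}$$
Delta functions are understood as limits of compactly supported approximate identities.

As in [4], **Scenario I** has $d=1$, so that only the one-mode marginals are fixed. **Scenario II** allows $d>1$ and forbids correlations inside a window. Throughout, $A$ is a union of windows, $B$ is its complement, $S_A$ is the entanglement entropy and $n_+=\max_i n_i$.

### 2.2 An exact matrix model

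Let $\mathsf E$ be the set of unordered pairs of modes in different windows. Consider complex symmetric $N\times N$ matrices $W$ with $[W]=0$, and put
$$dW=\prod_{\mathsf E}\frac{d^2W_{ij}}{\pi},\qquad \Phi(W)=[WW^\dagger],\qquad \hat n=\mathrm{diag}(n_1,\dots,n_N).$$
The values of $\Phi$ lie in a real space of dimension $D=\sum_kd_k^2$. Let $V$ be the density of $\Phi$ under $dW$.

In Scenario I we assume $n_i<\sum_{j\ne i}n_j$ for all $i$. These are the strict forms of the existence conditions of [14]. In Scenario II we assume $d\le N/20$ and $V(\hat n)>0$. The latter is automatic for large $N$ under the hypotheses of Theorem 4(b).

**Theorem 1.** *Let $W$ have the law $\delta(\Phi(W)-\hat n)\,dW/V(\hat n)$, and let $X$ be its $A\times B$ block. Then the occupation spectrum of $C_A$ in the ensemble (1) has the same law as the spectrum of $XX^\dagger$. In particular, $S_A$ has the law of $\mathrm{Tr}\,s(XX^\dagger)$.*

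The proof is in Appendix A. We write $\langle\cdot\rangle$ for averages over $W$ as well.

In Scenario I the model is elementary. The phases of the $W_{ij}$ are independent and uniform. The weights $y_{ij}=|W_{ij}|^2$ are uniformly distributed on the polytope
$$y_{ij}=y_{ji}\ge0,\qquad \sum_{j\neq i}y_{ij}=n_i .\tag{2}$$

## 3. Reduced state of a small subsystem

### 3.1 A bound at finite size

Let $\Delta_A=\sum_{i\in A}s(n_i)-\langle S_A\rangle$. Since the marginals $\rho_i$ are fixed, $\Delta_A$ is the average relative entropy of $\rho_A$ with respect to $\bigotimes_{i\in A}\rho_i$.

In Scenario I, let $R_k$ be the number of other modes whose occupation is at least $n_k$. In Scenario II, let $R_k$ be the number of other windows with the same size and occupation numbers as $I_k$.

**Theorem 2.** *With $\beta_A=\sum_{I_k\subset A}1/R_k$,*
$$0\le\Delta_A\le(1+3n_+)\,N_A\,\beta_A .\tag{3}$$

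*Proof.* Write $W_{kl}$ and $\hat n_k$ for the blocks. We first show that for $k\ne k'$ and $i\in I_k$,
$$\big\langle(W_{kk'}W_{kk'}^\dagger)_{ii}\big\rangle\le\frac{n_i}{R_{k'}},\qquad \sum_l\big\langle\mathrm{Tr}\,\hat n_k^{-1}W_{kl}W_{k'l}^\dagger W_{k'l}W_{kl}^\dagger\big\rangle\le\frac{2n_+d_k}{R_{k'}} .\tag{4}$$

In Scenario II, both left sides are unchanged if $k'$ is replaced by an identical window other than $k$. There are at least $R_{k'}$ such choices. By the constraints, the sums over all $k'$ are at most $n_i$ and $n_+d_k$. This gives (4).

In Scenario I, take distinct $i,j,k$ with $n_j\le n_k$. Condition on $c_l=y_{lj}+y_{lk}$ for $l\ne j,k$, and on all remaining weights. The $y_{lj}$ are then uniform variables on $[0,c_l]$, conditioned to have the sum $n_j-y_{jk}\le\frac12\sum_lc_l$.

Efron's theorem [15] says that, for independent log-concave variables, the conditional mean of each increases with the prescribed sum. At the sum $\frac12\sum_l c_l$ these means are $c_l/2$ by reflection. Hence $\langle y_{ij}\rangle\le\langle y_{ik}\rangle$. Summing over $k$ gives $\langle y_{ij}\rangle\le n_i/R_j$, the first bound.

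Each weight is nonnegative and log-concave, so $\langle y_{ij}^2\rangle\le2\langle y_{ij}\rangle^2$. By Cauchy–Schwarz, $\langle y_{kl}y_{k'l}\rangle\le2\langle y_{kl}\rangle n_+/R_{k'}$. Summing over $l$ gives the second bound.

Now let $P=XX^\dagger$. From $-s''(u)\le1/u$ we get $s(v)-s(u)\le s'(v)(v-u)+(v-u)^2/v$. Expanding in the eigenbases of $P$ and $\hat n_A$ gives
$$\mathrm{Tr}\,s(\hat n_A)-\mathrm{Tr}\,s(P)\le\mathrm{Tr}\,s'(\hat n_A)(\hat n_A-P)+\mathrm{Tr}\,\hat n_A^{-1}(\hat n_A-P)^2 .$$
The diagonal blocks of $\hat n_A-P$ are $E_k=\sum_{I_{k'}\subset A}W_{kk'}W_{kk'}^\dagger$, and $0\le E_k\le\hat n_k$. We bound three contributions with (4).

- Since $ns'(n)\le1$, the first trace averages to at most $N_A\beta_A$.
- Since $\mathrm{Tr}\,\hat n_k^{-1}E_k^2\le\mathrm{Tr}\,E_k$, the diagonal blocks contribute at most $n_+N_A\beta_A$ to the second trace.
- The off-diagonal blocks are $-\sum_{I_l\subset B}W_{kl}W_{k'l}^\dagger$. The law of $W$ is invariant under a phase rotation of any one block $W_{kl}$, so cross terms average to zero. These blocks contribute at most $2n_+N_A\beta_A$. ∎

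For equal marginals $n_i=n$ in Scenario I, the order of (3) is sharp. Indeed $\langle P_{ii}\rangle=nN_B/(N-1)$, and concavity of $s$ gives the lower bound in
$$n\log\Big(1+\frac1n\Big)\frac{N_A(N_A-1)}{N-1}\le\Delta_A\le(1+3n)\frac{N_A^2}{N-1}.$$
The entropy per mode is therefore asymptotically thermal exactly when $N_A=o(N)$. By Pinsker's inequality, $\rho_A$ is also thermal in trace norm when $N_A=o(\sqrt N)$.

### 3.2 Failure of thermality

The bound (3) is weak for the few most occupied modes. This is not an artefact of the proof.

**Theorem 3.** *In Scenario I, fix $h,n>0$. Let $n_1=n_2=h$, let $n_j=n$ for $j\ge3$, and take $A=\{1,2\}$. As $N\to\infty$, both occupation eigenvalues of $C_A$ converge in probability to $\min(h,2n)$, and*
$$\langle S_A\rangle\to2\,s\big(\min(h,2n)\big).$$

The proof is in Appendix E. For $h>2n$ the limit is smaller than the value $2s(h)$ predicted in [4], and it depends on the marginals outside $A$. The excess occupation $h-2n$ condenses onto the single weight $y_{12}$. A related transition is known for random contingency tables [16].

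The two modes can even be entangled with each other. For a two-mode state with local symplectic eigenvalues $2h+1$ and global ones $4n+1$, Simon's criterion [17] for entanglement reads $2(2h+1)>1+(4n+1)^2$. So for $h>2n(1+2n)$ they are entangled with probability tending to one.

## 4. Subsystems of arbitrary size

### 4.1 The Page curve

Let $\sigma$ maximize $\sum_{\mathsf E}\log y_{ij}$ over positive weights on $\mathsf E$ with row sums $n_i$. Such weights exist when the total occupation of each window is less than that of all the others together. With Lagrange multipliers $\omega_i$,
$$\sigma_{ij}=\frac1{\omega_i+\omega_j}>0,\qquad\sum_{j:\{i,j\}\in\mathsf E}\frac1{\omega_i+\omega_j}=n_i .\tag{5}$$
Define
$$\phi(z)=\sum_{i\in A}\frac1{\omega_i-z}+\sum_{j\in B}\frac1{\omega_j+z}.$$
For $x>0$, the equation $\phi(z)=x$ has at most one root $z(x)$ in the upper half plane (Appendix B). Put $\varrho(x)=\mathrm{Im}\,z(x)/\pi$ if this root exists and $\varrho(x)=0$ otherwise, and let
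$$\mathcal S_A=\int_0^\infty s(x)\,\varrho(x)\,dx .\tag{6}$$

**Theorem 4.**

*(a) In Scenario I there is a universal constant $c_0$ such that, for all marginals and all $A$,*
$$\big\langle|S_A-\mathcal S_A|\big\rangle\le c_0\sqrt{n_+N}\,\log N .$$

*(b) In Scenario II, suppose that all $n_i$ lie in a fixed interval $[n_-,n_+]\subset(0,\infty)$ and that $d=o(N/\log^4N)$. Then $\langle|S_A-\mathcal S_A|\rangle=o(N)$, uniformly in the marginals and in $A$.*

Thus (6) describes the typical state as well as the average, and it remains valid in the presence of condensation.

The proof compares $W$ with the measure $\gamma$ under which the entries are independent centred complex Gaussians of variances $\sigma_{ij}$. Appendix B computes the entropy under $\gamma$. Appendices C and D control the effect of the constraints.

### 4.2 Equal marginals

Take $n_i=n$, windows of equal size, and $f=N_A/N$. Then $\phi(z)=x$ is a quadratic equation, and $\varrho$ is a Marchenko–Pastur density. With $q=f(1-f)$ and $\tilde n=nN/(N-d)$,
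$$\varrho(x)=\frac{N}{2\pi\tilde nx}\sqrt{4\tilde n^2q-(x-\tilde n)^2}.$$
Hence $\langle S_A\rangle/N\to\mathsf s(f)=\mathsf s(1-f)$, where for $f\le\frac12$
$$\mathsf s(f)=f\log(\lambda-nf)+(1-f)\log\big(\lambda-n(1-f)\big)+nq\Big[\log\frac{\lambda}{n(1-f)}+\frac{n^2q}{2\lambda^2}-\frac1\lambda\Big]-\frac{nf^2}2 \tag{7}$$
and $\lambda=\frac12\big(1+n+\sqrt{(1+n)^2-4n^2q}\big)$.

To derive (7), set $\tilde n=n$ and note that $x\varrho/N$ is a semicircle of mass $nq$. Therefore
$$\frac1N\int\frac{x\,\varrho(x)}{x+u}\,dx=\frac{nq}{\lambda_u},$$
where $\lambda_u$ is the larger root of $\lambda_u+n^2q/\lambda_u=n+u$. Integrating over $u\in(0,1)$ gives the part $x\log(1+1/x)$ of $s$. Integrating against $du/u$ over $(1,\infty)$ gives the part $\log(1+x)$. Both integrals are elementary in the variable $\lambda_u$.

For small $f$,
$$\mathsf s(f)=f\,s(n)-f^2\Big[n\log\Big(1+\frac1n\Big)+\frac n{2(n+1)}\Big]+O(f^3).$$
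The first term is the result of [4].

## 5. Application to Hawking radiation

The model of [4] has windows of duration proportional to $M(t)^2$, where $M$ is the black hole mass, so that $d=O(\sqrt N)$. Theorem 4(b) gives its Page curve for the modes in any fixed band of the ratio of frequency to Hawking temperature. It includes Wald's constraint [1] that modes in one window are uncorrelated. Without a low-frequency cutoff one has $n_+=O(\sqrt N)$, and Theorem 4(a) still applies in Scenario I, with error $O(N^{3/4}\log N)$.

The answer is simplest for windows of duration proportional to $M(t)$. Occupation numbers of massless fields, grey body factors included, depend only on frequency over temperature. Keeping $d$ modes per window, all $m$ windows then carry the same list $n_1,\dots,n_d$. Let $w_\alpha>0$ solve $n_\alpha=\sum_{\beta=1}^d(w_\alpha+w_\beta)^{-1}$, so that (5) holds with $\omega=(m-1)w$.

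The fraction of windows emitted up to time $t$ is $f=1-M(t)^2/M(0)^2$. Rescaling $z=(m-1)\zeta$ in (6) gives, for $m\to\infty$,
$$\frac{\langle S_A\rangle}{m}\to\frac1\pi\int_0^\infty s(x)\,\mathrm{Im}\,\zeta(x)\,dx,\qquad x=\sum_{\alpha=1}^d\Big(\frac f{w_\alpha-\zeta}+\frac{1-f}{w_\alpha+\zeta}\Big).\tag{8}$$

Here the windows are exchangeable. Purity and strong subadditivity then make $\langle S_A\rangle$ symmetric and concave in $f$. The maximum is at $f=\frac12$, that is, at $M=M(0)/\sqrt2$. Theorem 2 fixes the initial slope, since $\Delta_A\le(1+3n_+)N_A\,fm/(m-1)$.

## 6. Discussion

### 6.1 Relevance to the information paradox

For Haar-random states, the entropy stays within $O(1)$ of its maximal value up to the Page time [2]. The Gaussian ensemble behaves differently. In the setting of (8) we have $\langle P_{ii}\rangle=n_i(1-f)m/(m-1)$, and concavity of $s$ gives
$$\langle S_A\rangle\le\sum_{i\in A}s\big((1-f)n_i\big)+o(N).$$
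The entropy thus falls short of Hawking's value by an extensive amount at every $f>0$. The two models share their initial slope but differ at leading order everywhere in between.

### 6.2 Outlook

In Scenario II our results concern unions of windows. A cut through one window changes the entropy by at most $d\,s(n_+)$, so the Page curve is unaffected. Subsystems that cut many windows are not covered, and Theorem 2 needs repeated windows in this scenario. We do not claim that the errors in Theorem 4 are optimal. Theorem 1 reduces the constant term of the entropy and its variance to questions about the matrix $W$, which we leave open.

## Appendix A. The exact matrix model

### A.1 The orbit integral

For a state of $p$ modes with covariance $C$, let $\mathsf N(C)_{ij}$ be the expectation of $a_j^\dagger a_i$. Let $C_x$ be the diagonal covariance matrix with occupation spectrum $x$. For a Hermitian matrix $\Lambda>0$ with eigenvalues $\lambda_i$, put
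$$Z(\Lambda)=\prod_{i\le j}\frac1{\lambda_i+\lambda_j},\qquad w(x)=\prod_{i\le j}(1+x_i+x_j),\qquad J(\Lambda,x)=\int_{\mathrm U(p)}e^{-\mathrm{Tr}\,\Lambda UxU^\dagger}dU .$$
For a suitably normalized Haar measure,
$$w(x)\int_{\mathrm{Sp}(2p,\mathbb R)}e^{-\mathrm{Tr}\,\Lambda\mathsf N(SC_xS^\intercal)}\,dS=Z(\Lambda)\,J(\Lambda,x).\tag{A.1}$$

This is a known localization formula [8, Theorem 2.2 and Section 4]. It states that the integral over the orbit, with its Liouville measure, is a constant times $Z(\Lambda)\det(e^{-\lambda_ix_j})/\Delta(\lambda)$, where $\Delta$ is the Vandermonde determinant and the $x_j$ are ordered. The Liouville measure is the Haar measure times the product of the positive roots, which is proportional to $\Delta(x)w(x)$. Inserting the Harish-Chandra–Itzykson–Zuber formula
$$J(\Lambda,x)\propto\frac{\det(e^{-\lambda_ix_j})}{\Delta(\lambda)\Delta(x)}\tag{A.2}$$
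gives (A.1). Coinciding eigenvalues follow by continuity.

### A.2 From symplectic to unitary invariance

Let $\mathsf m$ be a locally finite measure on tuples of covariance matrices, invariant under a product of symplectic groups. These groups are unimodular and act properly. Hence $\mathsf m$ is a mixture of the orbit measures $w(x)\,dS$, with a unique mixing measure $\tau(dx)$. For tuples, $w$ denotes the product over the factors.

Let $\mathsf m^\flat$ be the unitarily invariant measure on tuples $Y$ of Hermitian matrices whose spectra are distributed by $\tau$. By (A.1), for $\Lambda=\bigoplus_k\Lambda_k$ and any function $f\geq0$ of the spectra,
$$\int f\,e^{-\mathrm{Tr}\,\Lambda\mathsf N}\,d\mathsf m=\prod_kZ(\Lambda_k)\int f\,e^{-\mathrm{Tr}\,\Lambda Y}\,d\mathsf m^\flat .\tag{A.3}$$
Weyl's integration formulas read $dC\propto\Delta(x)^2w(x)^2\,dx\,dS$ and $dY\propto\Delta(x)^2\,dx\,dU$. So if $\mathsf m^\flat$ has density $v$, then $\mathsf m$ has density proportional to $v(x)/w(x)$.

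### A.3 Proof of Theorem 1

The case $x=0$ of (A.1) gives $\int e^{-\mathrm{Tr}\,\Lambda\mathsf N}d\mu=Z(\Lambda)$.

First apply (A.3) with $f=1$ to the image of $\mu$ under $C\mapsto(C_A,C_B)$. The Laplace transform of $\mathsf m^\flat$ is
$$\frac{Z(\Lambda_A\oplus\Lambda_B)}{Z(\Lambda_A)Z(\Lambda_B)}=\prod_{i\in A,\,j\in B}\frac1{\lambda_i+\lambda_j}=\int e^{-\mathrm{Tr}\,\Lambda_AXX^\dagger-\mathrm{Tr}\,\Lambda_BX^\intercal\bar X}\,dX .$$
By uniqueness of Laplace transforms, $\mathsf m^\flat$ is the image of $dX$ under $X\mapsto(XX^\dagger,X^\intercal\bar X)$.

Now let $f\ge0$ be a bounded continuous function of the spectrum on $A$, and let $\Lambda$ be block diagonal with respect to the windows. The ratio $Z(\Lambda_A)/\prod_{I_k\subset A}Z(\Lambda_k)$ is the Gaussian integral over the entries of $W$ inside $A$, and likewise for $B$. So (A.3) becomes
$$\int f(C_A)\,e^{-\mathrm{Tr}\,\Lambda\mathsf N}\,d\mu=\prod_{k=1}^mZ(\Lambda_k)\int f(XX^\dagger)\,e^{-\mathrm{Tr}\,\Lambda\Phi(W)}\,dW .\tag{A.4}$$

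Since $A$ is a union of windows, the image $\mathsf m_f$ of $f\,d\mu$ under $C\mapsto[C]$ is invariant under $\prod_k\mathrm{Sp}(2d_k,\mathbb R)$. Comparing (A.4) with (A.3) identifies $\mathsf m_f^\flat$ as the image of $f\,dW$ under $\Phi$. Call its density $V_f$.

Then $\mathsf m_f$ has density $cV_f/w$, where $c$ does not depend on $f$. We show next that $V_f$ is continuous at $\hat n$. It follows that the limit in (1) exists and equals $V_f(\hat n)/V(\hat n)$, which is the claim. ∎

### A.4 Continuity

In Scenario I, $V_f$ is an integral over the polytope (2). This polytope varies continuously with $n$ while the strict inequalities hold.

For Scenario II, let $G$ have independent complex Gaussian entries with arbitrary means and variances at least $\sigma_{\min}$. For block-diagonal Hermitian $\Theta$ with eigenvalues $\theta_i$, the quadratic form $\mathrm{Tr}\,\Theta\Phi(W)$ has eigenvalues $\theta_i+\theta_j$ with $\{i,j\}\in\mathsf E$. Gaussian integration gives
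$$\big|\mathbb E\,e^{\mathrm i\,\mathrm{Tr}\,\Theta\Phi(G)}\big|\le\prod_{\mathsf E}\big(1+\sigma_{\min}^2(\theta_i+\theta_j)^2\big)^{-1/2}.$$
For centred $G$, the same bound holds with a plane wave in $G$ inserted.

For three modes in distinct windows, the product of the three factors $1+(\theta_i+\theta_j)^2$ is at least $\prod(1+\theta_i^2)^{1/3}$. Each pair lies in at most $N$ such triangles, and each mode in at least $(N-d)(N-2d)/2$. For $d\le N/20$ this yields
$$\prod_{\mathsf E}\big(1+(\theta_i+\theta_j)^2\big)^{1/2}\ge\prod_i(1+\theta_i^2)^d .$$
The squared Vandermonde determinants in $d\Theta$ are together at most $\prod_i(1+\theta_i^2)^{d-1}$. The characteristic function is therefore integrable, and
$$\Phi(G)\text{ has a continuous density bounded by }(c/\sigma_{\min})^D\tag{A.5}$$
with a universal constant $c$.

In the same way, $V_f$ is continuous when $f$ is a plane wave in $W$. Linear combinations of plane waves approximate any continuous $f$ uniformly on compact sets, and $\Phi$ is proper. Hence $V_f$ is continuous for every continuous function $f$ of $W$.

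## Appendix B. Average entropy for independent entries

Let $F(W)=\mathrm{Tr}\,s(XX^\dagger)$ and $\sigma_i^*=\max_j\sigma_{ij}$. We prove
$$|\mathbb E_\gamma F-\mathcal S_A|\le4\sum_i\sqrt{\sigma_i^*}.\tag{B.1}$$

Shift $z$ so that $\phi(z)=\sum_A(a_i-z)^{-1}+\sum_B(b_j+z)^{-1}$ with $\min a_i=\min b_j$. Then $a_i+b_j=1/\sigma_{ij}$. Each parameter $c_k\in\{a_i,b_j\}$ satisfies $c_k\ge1/(2\sigma_k^*)$.

**Roots.** For $x>0$, the equation $\phi(z)=x$ has as many roots as $\phi$ has distinct poles. There is a real root between any two neighbouring poles of the same kind, which accounts for all but two roots. So there is at most one root in the upper half plane, and it is simple. For $x>\phi(0)$ the last two roots are real. Also $x=|\phi(z)|\le N/\mathrm{Im}\,z$, so $\varrho(x)\le N/(\pi x)$.

**An exact Laplace transform.** Expanding the determinant in (A.2) gives
$$\Big(\sum_ke^{-tx_k}\Big)\Delta(a)J(a,x)=\sum_i\Delta(a+te_i)\,J(a+te_i,x),$$
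where $e_i$ are the unit vectors. Integrate this with $x$ the spectrum of $XX^\dagger$ against $e^{-\mathrm{Tr}\,bX^\intercal\bar X}dX$, which is invariant under $X\to UX$. For distinct $a_i$ the result is
$$\mathcal L(t):=\mathbb E_\gamma\mathrm{Tr}\,e^{-tXX^\dagger}=\sum_{i\in A}\prod_{i'\ne i}\frac{a_i-a_{i'}+t}{a_i-a_{i'}}\prod_{j\in B}\frac{a_i+b_j}{a_i+b_j+t}.$$
Put $\zeta_i=t/(a_i-z)$ and $\zeta_j=t/(b_j+z)$, and let $\Gamma$ bound a large half disc in $\mathrm{Re}\,z\geq0$. By residues, and by continuity in $a$,
$$\mathcal L(t)=\frac1{2\pi\mathrm it}\oint_\Gamma\prod_{k=1}^N\frac{1-\zeta_k/2}{1+\zeta_k/2}\,dz .$$
We compare this with
$$\mathcal L_0(t)=\frac1{2\pi\mathrm it}\oint_\Gamma\prod_ke^{-\zeta_k}\,dz=\frac1{2\pi\mathrm it}\oint_\Gamma e^{-t\phi(z)}\,dz .$$

The integrands differ by $O(|z|^{-3})$ on the arc, so only the imaginary axis contributes to the difference. There $\mathrm{Re}\,\zeta_k\ge0$, and all factors have modulus at most one. The identity
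$$(1+\zeta/2)e^{-\zeta}-(1-\zeta/2)=\frac{\zeta^3}2\int_0^1u(1-u)e^{-u\zeta}\,du$$
shows that corresponding factors differ by at most $\min(2,|\zeta_k|^3/12)$. Telescoping the product and integrating along the axis gives
$$|\mathcal L(t)-\mathcal L_0(t)|\le\sum_k\min(1,t^2/c_k^2).\tag{B.2}$$

**Identification of $\mathcal L_0$.** Suppose $N_A<N_B$. We have $\mathrm{Im}\,\phi=\chi\,\mathrm{Im}\,z$, with
$$\chi(z)=\sum_A|a_i-z|^{-2}-\sum_B|b_j+z|^{-2}.$$
The region $\mathcal D=\{\chi>0\}$ is bounded and semialgebraic. It contains every $a_i$ and no $-b_j$, so $\Gamma$ may be replaced by $\partial\mathcal D$.

Where $\chi=0$, we have $\phi=\sum_Aa_i|a_i-z|^{-2}+\sum_Bb_j|b_j+z|^{-2}>0$. The upper part of $\partial\mathcal D$ therefore consists exactly of the points $z(x)$. Since $\phi$ maps the side of $\mathcal D$ to the upper half plane, $x$ increases along the positive orientation. The lower part is the mirror image. Integrating by parts,
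$$\mathcal L_0(t)=\frac1{2\pi\mathrm i}\oint_{\partial\mathcal D}z\,e^{-t\phi}\,d\phi=\int_0^\infty e^{-tx}\varrho(x)\,dx .$$
Letting $t\to0$ in the definition of $\mathcal L_0$ gives $\int\varrho\,dx=N_A$.

Finally,
$$s(x)=\int_0^\infty(1-e^{-t})(1-e^{-xt})\,\frac{dt}{t^2}.$$
With $1-e^{-t}\le\sqrt t$ and (B.2), we obtain $|\mathbb E_\gamma F-\mathcal S_A|\le\frac83\sum_kc_k^{-1/2}$. This implies (B.1).

The case $N_A>N_B$ follows by exchanging $A$ and $B$. For $N_A=N_B$, add a column with parameter $b\to\infty$. Its entries tend to zero, and $\varrho$ converges pointwise by continuity of the roots. The bounds on $\varrho$ and its support allow dominated convergence. ∎

## Appendix C. Imposing the constraints

The density of $\gamma$ is proportional to $\exp(-\sum_i\omega_i\Phi_{ii})$. Conditioning $\gamma$ on $\Phi=\hat n$ therefore gives the law of Theorem 1. Let $p$ be the density of $\Phi$ under $\gamma$. By (5), $\sum_i\omega_in_i=|\mathsf E|$, and so
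$$V(\hat n)=p(\hat n)\prod_{\mathsf E}(\mathrm e\,\sigma_{ij}).\tag{C.1}$$
Put $\epsilon=1/N$. Let $p^*$ be the supremum, over all fixed matrices $W_0$, of the density of $\Phi(W_0+\sqrt\epsilon\,G)$ with $G\sim\gamma$. Define $H=\log(p^*/p(\hat n))$.

**Lemma.** *For every integer $K$ with $2d\le K\le N$, and a universal constant $c$,*
$$\big\langle|F-\mathcal S_A|\big\rangle\le c\sqrt{n_+}\Big(K+\sqrt N+\sqrt{(H+1)\log(N/K)}\Big).\tag{C.2}$$

*Proof.* Label the modes by increasing $\omega_i$. Then $\sigma_{ij}\le\sigma_{kj}$ for every $k\le i$ outside the window of $j$. Summing over these $k$ gives
$$\sigma_i^*\le\frac{n_+}{\max(1,i-d)} .$$
So the right side of (B.1) is at most $4\sqrt{n_+}(d+2\sqrt N)$.

The function $u\mapsto s(u^2)$ has derivative at most $2$. By Mirsky's inequality, $F$ is $2$-Lipschitz in the trace norm of $X$. That norm is at most the sum of the Euclidean norms of the rows.

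Let $F_0$ be $F$ with the rows $i\le K$ of $X$ set to zero. The mean of $|F-F_0|$ is at most $2K\sqrt{n_+}$, both under $\gamma$ and under the constrained law. By Cauchy–Schwarz, $F_0$ is $\ell$-Lipschitz in the standard variables $W_{ij}/\sqrt{\sigma_{ij}}$, with
$$\ell^2=4\sum_{i>K}\sigma_i^*\le8n_+\log(N/K).$$
Gaussian concentration gives $\mathbb E_\gamma e^{\theta|F_0-\mathbb E_\gamma F_0|}\le2e^{\theta^2\ell^2/4}$.

Now put $W'=\sqrt{1-\epsilon}\,W+\sqrt\epsilon\,G$, with $G\sim\gamma$ independent of $W$. If $W\sim\gamma$, the pair $(W,W')$ is exchangeable. So, given $W'$, the density of $\Phi(W)$ is at most $p^*$. By Bayes' rule, when $W$ has the constrained law, $W'$ has density at most $e^H$ with respect to $\gamma$.

Jensen's inequality and optimization over $\theta$ then give
$$\mathbb E|F_0(W')-\mathbb E_\gamma F_0|\le\ell\sqrt{H+\log2}.$$
Each row of $W-W'$ has mean square norm at most $2\epsilon n_+$, so $\mathbb E|F_0(W)-F_0(W')|\le3\sqrt{n_+N}$. Adding these errors proves (C.2). ∎

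**Proof of Theorem 4(a).** Here $\Phi=\iota y$, where $\iota$ is the incidence matrix of the complete graph. Under $\gamma$ the $y_{ij}$ are independent exponential variables. Thus $p$ is log-concave with mean $\hat n$. Let $\Sigma$ be its covariance matrix. Jensen's inequality and the Gaussian bound on differential entropy give
$$\log p(\hat n)\ge\mathbb E_\gamma\log p(\Phi)\ge-\tfrac12\log\det(2\pi\mathrm e\,\Sigma).\tag{C.3}$$

For any mean, the squared modulus of a complex Gaussian of variance $v$ has density at most $1/v$. Take a set $\mathsf B$ of $N$ edges with $\det\iota_{\mathsf B}\neq0$, and condition on all other edges. This gives
$$\sup p\le\Big(|\det\iota_{\mathsf B}|\prod_{\mathsf B}\sigma_{ij}\Big)^{-1},\tag{C.4}$$
and the same bound times $\epsilon^{-N}$ for $p^*$.

By the Cauchy–Binet formula, $\det\Sigma=\sum_{\mathsf B}(\det\iota_{\mathsf B})^2\prod_{\mathsf B}\sigma_{ij}^2$. This sum has at most $(\mathrm eN/2)^N$ terms. Choosing $\mathsf B$ to give the largest term yields $H\le N\log(5N^{3/2})$. Now take $K=2$ in (C.2) and apply Theorem 1. ∎

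## Appendix D. Vanishing correlations within windows

We show that $H=o(N^2)$ under the hypotheses of Theorem 4(b). The theorem then follows from (C.2) with $K=\lceil\kappa N\rceil$, letting first $N\to\infty$ and then $\kappa\to0$.

**Upper bound on $p^*$.** Negative multipliers $\omega_i$ can occur in only one window, and their moduli are smaller than every multiplier outside it. Hence, for large $N$,
$$|\mathsf E|=\sum_i\omega_in_i\ge\frac{n_-}2\sum_i\max(\omega_i,0).$$
This gives $\sigma_{ij}\ge n_-/N^2$. By (A.5) and $D\le Nd$, we have $\log p^*\le O(Nd\log N)=o(N^2)$.

It remains to bound $p(\hat n)$ from below. We do this by rescaling typical matrices onto the constraint, in the spirit of the spectral analysis of operator scaling [18]. Fix $0<\delta<\frac12$. Constants may depend on $\delta$ and $n_\pm$.

**A flat variance profile.** Put
$$\sigma'_{ij}=(1-\delta)\min\Big(\sigma_{ij},\frac1{\delta N}\Big),\qquad u_i=n_i-\sum_j\sigma'_{ij},\qquad\tilde\sigma_{ij}=\sigma'_{ij}+\frac{u_iu_j}{\sum_ku_k}.$$
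Then $\delta n_-\le u_i\le n_+$. So all $\tilde\sigma_{ij}$ are of exact order $1/N$, and their row sums are $n_i+O(d/N)$. Moreover,
$$\sum_{\mathsf E}\log\frac{\sigma_{ij}}{\tilde\sigma_{ij}}\le2\delta|\mathsf E|+\delta N\sum_{\mathsf E}\sigma_{ij}\le(1+n_+)\,\delta N^2.\tag{D.1}$$

**A good set.** Let $W$ be centred Gaussian with variances $\tilde\sigma_{ij}$, and put $\eta=\sqrt{(d+\log N)/N}=o(\log^{-2}N)$. Below, $\xi$ is block diagonal and Hermitian, and $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Frobenius norms. With probability tending to one:

1. $\|\Phi(W)-\hat n\|=O(\eta)$.
2. $Q(\xi):=\|\xi W+W\xi^\intercal\|_2^2\ge c\|\xi\|_2^2$ for all $\xi$, with a constant $c>0$.
3. $\sum_{\mathsf E}|W_{ij}|^2/\tilde\sigma_{ij}\ge|\mathsf E|-N^{3/2}$.

Property 3 is Chebyshev's inequality. For property 1, take a unit vector $v$ supported in one window. Then $v^\dagger\Phi v$ is a sum of independent exponential variables with means $O(1/N)$. Apply Bernstein's inequality, a net of at most $9^{2d}$ such vectors, and a union bound over windows. The same net argument gives $\|W_{kl}\|=O(\eta)$, with failure probability at most $N^{-10}$ per block.

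For property 2, let $\theta_i$ be the eigenvalues of $\xi$. Then
$$\mathbb E\,Q(\xi)\ge2\tilde\sigma_{\min}\sum_{\mathsf E}(\theta_i+\theta_j)^2\ge2\tilde\sigma_{\min}(N-2d)\,\|\xi\|_2^2 .$$
The form $Q$ is a sum over $k<l$ of independent positive semidefinite forms of norm at most $4\|W_{kl}\|^2$. Discarding the blocks that violate $\|W_{kl}\|=O(\eta)$ changes the mean by $o(1)$.

The matrix Chernoff bound [19] applies to a sum of independent positive semidefinite $D\times D$ matrices of norm at most $R$, whose mean has least eigenvalue $\mu_0$. It says that the least eigenvalue of the sum exceeds $\mu_0/2$, except with probability at most $De^{-\mu_0/(8R)}$. Here $\mu_0$ is bounded below and $R=O(\eta^2)$, so this probability tends to zero.

Let $\mathcal G$ be the set where all three properties hold. By property 3,
$$\mathrm{vol}\,\mathcal G\ge\tfrac12e^{-N^{3/2}}\prod_{\mathsf E}(\mathrm e\,\tilde\sigma_{ij}).\tag{D.2}$$

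**Rescaling onto the constraint.** Fix $W\in\mathcal G$ and write $\Phi=\Phi(W)$. The map $T\xi=[W\xi^\intercal W^\dagger]$ preserves positivity, and $T\mathbb 1=\Phi$. Define
$$\Psi_W(\xi)=\Phi\big((\mathbb 1+\xi)W(\mathbb 1+\xi)^\intercal\big)=(\mathbb 1+\xi)\,T\big((\mathbb 1+\xi)^2\big)\,(\mathbb 1+\xi)=\Phi+\mathsf L\xi+O(\|\xi\|^2).$$
Here $\mathsf L=\mathsf L_0+2T$ with $\mathsf L_0\xi=\xi\Phi+\Phi\xi$. The operator $\mathsf L$ is symmetric, and $\mathrm{Tr}\,\xi\,\mathsf L\xi=Q(\xi)$.

The inverse $\mathsf L_0^{-1}Y=\int_0^\infty e^{-t\Phi}Ye^{-t\Phi}dt$ also preserves positivity. So $\Pi=2\mathsf L_0^{-1}T$ is positive and unital, and hence a contraction for $\|\cdot\|$. This gives $\|e^{-t(1+\Pi)}\xi\|\le\|\xi\|$.

On the other hand, $1+\Pi=\mathsf L_0^{-1}\mathsf L$ is self-adjoint for the inner product $\mathrm{Tr}\,\xi\,\mathsf L_0\xi'$. By property 1 this inner product is comparable to the Frobenius one, and by property 2 the spectrum of $1+\Pi$ is at least some $c'>0$. So also $\|e^{-t(1+\Pi)}\xi\|\le O(\sqrt N)\,e^{-c't}\|\xi\|$. Integrating the smaller of the two bounds over $t$ gives
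$$\|\mathsf L^{-1}Y\|\le O(\log N)\,\|Y\| .$$

Let $r$ be a large constant times $\eta\log N$, so that $r\log N\to0$. If $\|Y-\hat n\|\le\eta$, then $\xi\mapsto\xi+\mathsf L^{-1}(Y-\Psi_W(\xi))$ maps the ball $\|\xi\|\le r$ into itself. By Brouwer's theorem, $\Psi_W(\xi)=Y$ has a solution in this ball.

On the ball, the derivative of $\Psi_W$ has bounded norm, so its determinant is at most $e^{O(D)}$. For an approximate identity $\delta_\kappa$ of small support, the area formula gives
$$1\le e^{O(D)}\int_{\|\xi\|\le r}\delta_\kappa\big(\Psi_W(\xi)-\hat n\big)\,d\xi .$$

Integrate this over $W\in\mathcal G$. For fixed $\xi$, the linear map $W\mapsto(\mathbb 1+\xi)W(\mathbb 1+\xi)^\intercal$ has real Jacobian at least $(1-r)^{2N^2}$, and the ball has volume at most one. Letting $\kappa\to0$,
$$\mathrm{vol}\,\mathcal G\le e^{O(D)}(1-r)^{-2N^2}\,V(\hat n)=e^{o(N^2)}\,V(\hat n).$$
In particular $V(\hat n)>0$. Combining this with (C.1), (D.1) and (D.2) gives
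$$\log p(\hat n)\ge-(1+n_+)\,\delta N^2-o(N^2).$$
Since $\delta$ is arbitrary, $H=o(N^2)$. ∎

## Appendix E. Two highly occupied modes

Let $L=N-2$, and let $V_L$ be the function $V$ for $L$ modes in Scenario I. It is symmetric, log-concave, and homogeneous of degree $L(L-3)/2$. By (2), the density of $t=h-y_{12}\in(0,h)$ is proportional to
$$t^{2L-2}\;\mathbb E\,V_L\big(n\mathbf 1-t(u+v)\big),$$
where $u$ and $v$ are independent and uniform on the unit simplex of $\mathbb R^L$. Write the argument as $n'\mathbf 1+z$, with $n'=n-2t/L$ and $\sum_jz_j=0$. All estimates below are uniform in $t$.

Symmetry and log-concavity give the upper bound
$$V_L(n'\mathbf 1+z)\le V_L(n'\mathbf 1)=V_L(n\mathbf 1)\,e^{-Lt/n+O(1)} .$$

For a lower bound, note that $\max_j|z_j|=O(L^{-1}\log L)$ with probability at least $\frac12$. On this event put $z'=\sqrt L\,z$. The positive weights
$$\frac{n'}{L-1}+\frac{z'_j+z'_k}{L-2}$$
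have row sums $n'+z'_j$. The sum of their logarithms is within $O(L\log^2L)$ of its value at $z'=0$, because the linear term vanishes. The maximizer $\sigma$ for these row sums does at least as well.

At $n'\mathbf 1+z'$, (C.3) and Hadamard's inequality give $\log p\ge-O(L)$. At $n'\mathbf 1$, (C.4) gives $\log p\le O(L\log L)$. Hence, by (C.1),
$$\log V_L(n'\mathbf 1+z')\ge\log V_L(n'\mathbf 1)-O(L\log^2L).$$
Log-concavity along the segment from $0$ to $z'$ reduces this loss to $O(\sqrt L\log^2L)$ at $z$.

The density of $t$ is therefore proportional to
$$t^{2L-2}\exp\big(-Lt/n+o(L)\big),\qquad 0<t<h,$$
and $t\to\min(h,2n)$ in probability.

The $2\times2$ matrix $XX^\dagger$ has both diagonal entries equal to $t$. By the argument for (4), its off-diagonal entry has mean square $\sum_j\langle y_{1j}y_{2j}\rangle\le2h^2/L$. So both eigenvalues converge to $\min(h,2n)$. Since $0\le S_A\le2s(h)$, Theorem 3 follows from Theorem 1. ∎
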